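# Poisson–Dirichlet Cycles in the Bose-Hubbard Model with Infinite-Range Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lengths of the long permutation cycles of lattice bosons whose hopping has an infinite-range component, however weak. For a general on-site repulsion, hard cores included, the long cycles of the condensed phase are macroscopic and their proportions have the Poisson–Dirichlet law. For purely infinite-range hopping we also compute all the cycle densities, which gives the formula conjectured by Boland, and we show that long cycles occur exactly when there is condensation. With hard cores the Poisson–Dirichlet law holds even on the critical line.

## 1 Introduction

Feynman [1] and Penrose and Onsager [2] proposed that Bose condensation is signalled by long cycles in the permutations that symmetrise the partition function. Sütő [3] proved this for the free and mean-field gases, and Dorlas, Martin and Pulé [4] for the perturbed mean-field gas. Interacting gases in the continuum are discussed in [5, 6].

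Boland and Pulé [7] computed the density of particles on long cycles for the infinite-range-hopping Bose-Hubbard model with hard cores. It is positive exactly in the condensed phase, but differs from the condensate density. For finite repulsion Boland [8] conjectured a formula for the cycle densities. He proved it without condensation, and in a modified form with a symmetry-breaking source. The formula in the condensed phase, and the existence of long cycles there, were left open. Both papers work by subtracting the short cycles from the total density, so neither says how long the long cycles are.

The expected answer is that they are macroscopic, with the Poisson–Dirichlet law PD(1). This is known for ideal gases and related spatial permutations [3, 9, 10, 11]. For the interchange process it was proved by Schramm [12] on the complete graph and by Klippel [13] on tori of dimension $d\ge3$ at large times. Poisson–Dirichlet correlations for the loops of mean-field spin systems, which differ from Feynman cycles, appear in [14]. Here we prove the law for the Feynman cycles of bosons with a local repulsion of any strength. The proof needs no exact solution and allows additional hopping, for instance between nearest neighbours.

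The argument rests on an exact symmetry. Consider the world lines that hop onto an otherwise undisturbed site shortly before time $\beta\equiv0$ and hop off shortly afterwards. We call them *relays*. Permuting their exits does not change the weight of a configuration, so the arcs between relays are joined by a uniform random permutation. The main work is to show that these arcs are short and cover almost all of the long cycles. We do this by inserting relays, with a counting argument in the spirit of Kesten's pattern theorem [15]. Joining short arcs uniformly is also the last step in [13], where the symmetry is approximate and has a different origin. The observation that particles on short cycles do not hop comes from [7].

Section 2 describes the model and states the results. Section 3 proves the two main theorems, and Section 4 treats hard cores and the critical line.

## 2 The Model and Results

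We consider $n$ bosons on the sites $\{1,\dots,V\}$ with Hamiltonian

$$H=-\sum_{x,y}\Big(t_{xy}+\frac JV\Big)a_x^*a_y+\sum_xU(n_x),\qquad J>0. \tag{2.1}$$

The matrix $t$ may depend on $V$. It is symmetric, with non-negative entries, zero diagonal and row sums at most a constant $\tau$. The function $U:\{0,1,\dots\}\to[0,\infty]$ is non-decreasing, with $U(0)=U(1)=0$ and $U(k)/k\to\infty$. Put $\kappa=\sup\{k:U(k)<\infty\}$. States with some $n_x>\kappa$ are projected out.

The inverse temperature $\beta$ is fixed. Unmarked limits are taken along any sequence with $V\to\infty$ and $n/V\to\rho\in(0,\kappa)$.

For $t=0$ and $J=1$, up to the constant $n$, the choice $U(k)=\lambda k(k-1)$ gives the model of [8, 16]. The choice $\kappa=1$ gives the *hard-core model* of [7, 17, 18].

We use the random walk representation, obtained by expanding $\mathrm e^{-\beta H}$ in the hopping terms. A configuration $\omega$ consists of a permutation $\pi\in S_n$ and piecewise constant paths $\omega_1,\dots,\omega_n$ on $[0,\beta]$ with $\omega_i(\beta)=\omega_{\pi(i)}(0)$. A jump from $x$ to $y$ at time $s$ is either a *hop*, of weight $(J/V)\,ds$, or a *step*, of weight $t_{xy}\,ds$. Hops with $x=y$ are allowed. The weight of $\omega$ is the product of its jump weights and

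$$\frac1{n!}\exp\Big(-\int_0^\beta\sum_xU(n_x(s))\,ds\Big).$$

The total weight is the canonical partition function $Z=Z(J)$, and $\mathbb P$ is the normalised measure. The law of $\pi$ is the one studied in [7]. If $M$ is the number of hops, then

$$\mathbb E\,z^M=\frac{Z(zJ)}{Z(J)},\qquad \mathbb EM=\beta JV\rho^c_V,\qquad\text{where }\ \rho_V^c=\frac1{V^2}\sum_{x,y}\langle a_x^*a_y\rangle . \tag{2.2}$$

Thus $M/(\beta JV)$ is a random variable whose mean is the condensate density.

Let $N_q$ be the number of $q$-cycles of $\pi$, and put $c_V(q)=q\,\mathbb EN_q/V$ and $n_{>Q}=\sum_{q>Q}qN_q$. When the limits exist, the long-cycle density is $\rho^{\rm long}=\lim_{Q\to\infty}\lim\mathbb E\,n_{>Q}/V$.

Let $g(\rho)=(1-2\rho)^{-1}\ln((1-\rho)/\rho)$, with $g(1/2)=2$. For $\beta\ge2$ let $\rho_\beta\in(0,1/2]$ solve $g(\rho_\beta)=\beta$.

**Theorem 2.1** (Boland and Pulé [7]). *In the hard-core model, $\rho^{\rm long}=\rho-\rho_\beta\mathrm e^{\beta(\rho-\rho_\beta)}$ if $\beta>g(\rho)$, and $\rho^{\rm long}=0$ otherwise.*

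We shall recover this theorem without using it.

**Definition 1.** A cycle is *mobile* if one of its particles hops. We write $L$ for the number of particles on mobile cycles, and $\ell_1\ge\ell_2\ge\cdots$ for the lengths of all the cycles, followed by zeros.

The law PD(1) is that of the decreasing rearrangement of $\xi_1,\ (1-\xi_1)\xi_2,\ (1-\xi_1)(1-\xi_2)\xi_3,\dots$, where the $\xi_i$ are independent and uniform on $[0,1]$. These numbers sum to one. Our first main result holds for every Hamiltonian (2.1).

**Theorem 2.2.** *Let $\varepsilon>0$ satisfy $\liminf\mathbb P(M\ge\varepsilon V)>0$. Conditionally on $M\ge\varepsilon V$:*

*(a) there is $c>0$ such that $L\ge cV$ with probability tending to one;*

*(b) $\lim_{Q\to\infty}\limsup V^{-1}\,\mathbb E|L-n_{>Q}|=0$;*

*(c) $(\ell_1/L,\ell_2/L,\dots)$ converges in distribution to* PD(1).

We note the following.

- By (b) and (c), cycles of length $1\ll q\ll V$ carry no density.
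- Such an $\varepsilon$ exists whenever there is condensation, $\liminf\rho_V^c>0$. This follows from (2.2), because $M/V$ has bounded moments (Proposition 3.1).
- Suppose that all row sums of $t$ equal $\tau$ and
$$\beta\rho\,\big(J-(J+\tau)\rho\big)>\sigma(\rho):=(1+\rho)\ln(1+\rho)-\rho\ln\rho .$$
Then no conditioning is needed. Indeed, the uniform superposition of hard-core configurations is a trial state giving $\ln Z(J)\ge\beta(J+\tau)\rho(1-\rho)V-o(V)$. Counting dimensions gives $\ln Z(zJ)\le[\sigma(\rho)+\beta(\tau+zJ)\rho]V+o(V)$. Hence $\mathbb P(M<\varepsilon V)\le z^{-\varepsilon V}\mathbb Ez^M\to0$ if we choose $z$, and then $\varepsilon$, small. This covers the nearest-neighbour model on a torus of any dimension, with any $J>0$ added, at low density and low temperature.

For $t=0$ we can identify the densities. Let $a$ and $\hat n=a^*a$ act on a single site, restricted to the states with $\hat n+q\le\kappa$. Put

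$$Z_q(r,\mu)=\operatorname{trace}\exp\Big(-\beta\big[U(\hat n+q)-\mu(\hat n+q)-Jr(a+a^*)\big]\Big),$$

with $Z_q=0$ for $q>\kappa$. For $r\ge0$ the function $\beta^{-1}\ln Z_0$ is strictly convex in $\mu$, and its derivative has range $(0,\kappa)$. Let $\mu(r)$ be the point where this derivative equals $\rho$, and define

$$\Psi(r)=\ln Z_0(r,\mu(r))-\beta\rho\,\mu(r)-\beta Jr^2,\qquad c_q(r)=\frac{Z_q(r,\mu(r))}{Z_0(r,\mu(r))}.$$

These functions are continuous. The inequality $r(a+a^*)\le2\hat n+r^2/2$ shows that $\Psi(r)\to-\infty$ as $r\to\infty$, and that $\sum_qc_q(r)$ converges locally uniformly. Let $\mathcal R$ be the set of maximisers of $\Psi$.

**Theorem 2.3.** *Let $t=0$ and $r_V=\sqrt{M/(\beta JV)}$.*

*(a) In probability, $\operatorname{dist}(r_V,\mathcal R)\to0$ and, for each $q\geq 1$,*
$$\frac{qN_q}V-c_q(r_V)\to0,\qquad \frac LV-\Big(\rho-\sum_{j\ge1}c_j(r_V)\Big)\to0 .$$

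*(b) $\lim_{Q\to\infty}\limsup\mathbb E\,n_{>Q}/V=0$ if and only if $\rho_V^c\to0$.*

*(c) If $\mathcal R=\{r\}$, then*
$$\rho_V^c\to r^2,\qquad c_V(q)\to c_q(r),\qquad\rho^{\rm long}=\rho-\sum_{q\ge1}c_q(r).$$
*Moreover $\rho^{\rm long}>0$ exactly when $r>0$, and $(\ell_m/V)_{m\ge1}$ converges in distribution to $\rho^{\rm long}$ times a* PD(1) *sequence.*

For given $U,\beta,\rho$, the set $\mathcal R$ is a single point for all but countably many $J$. To see this, put $v=Jr$. Then $\max\Psi$ is a maximum of affine functions of $1/J$ with slopes $-\beta v^2$, so $v$ is unique wherever this convex function is differentiable. For hard cores $\mathcal R$ is always a single point (Section 4).

Boland's conjecture concerns the grand-canonical ensemble with $t=0$, $J=1$ and $U(k)=\lambda k(k-1)$. Bru and Dorlas [16] proved that its pressure is given by

$$\beta p(\mu)=\max_{r\ge0}\,[\ln Z_0(r,\mu)-\beta r^2]. \tag{2.3}$$

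Our $\mu$ is their $\mu-1$.

**Corollary 2.4.** *Suppose that (2.3) has a unique maximiser $r_\mu$. Then the grand-canonical density of particles on $q$-cycles tends to $Z_q(r_\mu,\mu)/Z_0(r_\mu,\mu)$, and the conclusions of Theorem 2.3(c) hold with $r=r_\mu$ and $\rho=p'(\mu)$.*

Summing over $q$ gives the conjectured formula [8, (2.8)]. Uniqueness is part of the setting of [8], where the Euler–Lagrange equation is stated to have at most two solutions. We do not reprove that statement.

For hard cores we can include the critical line $\beta=g(\rho)$, on which $\rho^{\rm long}=0$.

**Theorem 2.5.** *In the hard-core model with $\beta\ge g(\rho)$, we have $L\to\infty$ and $L/V\to\rho-\rho_\beta\mathrm e^{\beta(\rho-\rho_\beta)}$ in probability, and $(\ell_m/L)_{m\ge1}$ converges in distribution to* PD(1).

## 3 Proof of the Main Results

Fix $0<\delta<\beta/4$. We call $W=(\beta-\delta,\beta)\cup(0,\delta)$ the *window*, and put $I=(\beta-\delta/2,\beta)$. Following a cycle from $\omega_i$ to $\omega_{\pi(i)}$ makes time periodic, and $\mathbb P$ is invariant under rotations of the time circle. We use the following terms.

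- A site is *quiet* if no jump starts or ends there during $W$. The number of quiet sites with $n_x(0)=k$ is $Y_k$.
- Particle $i$ is *calm* if $\omega_i(\beta)$ is quiet. The number of particles that are not calm is $B$.
- A hop is *hasty* if the next jump along its cycle follows within time $2\delta$. The number of hasty hops is $M'$.

We write $M(T)$ and $M'(T)$ for the counts in a set of times $T$. Put $k_0=\lfloor\rho\rfloor$, so that $U(k_0+1)<\infty$. Among $0,\dots,k_0$, let $k_*$ be the most frequent value of $n_x(0)$, the smallest in case of a tie.

The proof has six steps. The first collects some estimates.

**Proposition 3.1.** *There are constants $C,b>0$, and numbers $\epsilon_R\to0$ as $R\to\infty$ and $\eta(\delta)\to0$ as $\delta\to0$, such that:*

*(a) $\mathbb E\sum_xn_x(0)\mathbf 1(n_x(0)>R)\le\epsilon_RV$ and $\mathbb E\,\mathrm e^M\le\mathrm e^{CV}$ for large $V$;*

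*(b) $\limsup V^{-1}\mathbb E(M'+B)\le\eta(\delta)$;*

*(c) $\mathbb P(Y_{k_*}\ge bV)\to1$ if $\delta$ is small;*

*(d) for each $\varepsilon>0$ there is $c>0$ with $\mathbb P(M\ge\varepsilon V,\ L<cV)\to0$;*

*(e) $V^{-1}\,\mathbb E\big|M(T)-|T|M/\beta\big|\to0$ for each interval $T\subset[0,\beta]$.*

**Definition 2.** For $k\le k_0$, particle $i$ is a *$k$-relay* if the site $z=\omega_i(\beta)$ has $n_z(0)=k+1$ and exactly two jumps start or end at $z$ during $W$, namely:

- a hop of $i$ from another site to $z$, in $(\beta-\delta,\beta)$;
- a hop of $\pi(i)$ from $z$ to another site, in $(0,\delta)$.

Let $\mathcal S_k$ be the set of $k$-relays. Let $D_Q^k$ be the set of particles $i$ on cycles longer than $Q$ for which none of $i,\pi(i),\dots,\pi^{Q-1}(i)$ lies in $\mathcal S_k$. Write $\mathcal S=\mathcal S_{k_*}$ and $D_Q=D_Q^{k_*}$, and let $L_{\mathcal S}$ be the number of particles on cycles that meet $\mathcal S$.

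The second step is the exact symmetry.

**Proposition 3.2.** *(a) The expected number of $k$-relays on cycles of length at most $Q$ is at most $Q$.*

*(b) There is a $\sigma$-field $\mathcal G$ for which $M$, $L$, $L_{\mathcal S}$ and $D_Q$ are measurable and, on an extended probability space, a* PD(1) *sequence $(p_m)$ independent of $\mathcal G$, such that*
$$\mathbb E\Big[\sup_m|\ell_m-L_{\mathcal S}\,p_m|\ \Big|\ \mathcal G\Big]\le\sqrt{L\Delta}+\Delta,\qquad\Delta=Q+|D_Q|. \tag{3.1}$$

The next two steps show that short cycles rarely hop and that long cycles often meet relays. Let $L_{\le Q}$ be the number of particles on mobile cycles of length at most $Q$.

**Proposition 3.3.** *For each $Q$, $\ \mathbb EL_{\le Q}/V\to0$.*

**Proposition 3.4.** *For $\varepsilon>0$ and small $\delta$,*
$$\limsup_{Q\to\infty}\ \limsup\ V^{-1}\,\mathbb E\big[|D_Q|;\,M\ge\varepsilon V\big]\le(1+2\rho/\varepsilon)\,\eta(\delta).$$

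**Proof of Theorem 2.2.** Part (a) is Proposition 3.1(d). A cycle that contains a relay is mobile, so

$$|L-n_{>Q}|\le L_{\le Q}+|D_Q|,\qquad0\le L-L_{\mathcal S}\le L_{\le Q}+|D_Q|. \tag{3.2}$$

Let $V\to\infty$, then $Q\to\infty$, then $\delta\to0$. Propositions 3.3 and 3.4 give (b). With (3.1) they also give $V^{-1}\mathbb E[\sup_m|\ell_m-Lp_m|;\,M\ge\varepsilon V]\to0$ in this iterated limit. The event $\{M\ge\varepsilon V\}$ lies in $\mathcal G$, so $(p_m)$ is still PD(1) after conditioning on it. Dividing by $L$ and using (a) gives (c). $\square$

In the last two steps $t=0$. A cycle that is not mobile then stays at one site, and we call its particles *frozen*. Let $f_x$ be the number of frozen particles at $x$, and $f=(f_x)$.

**Proposition 3.5.** *$\liminf V^{-1}\ln Z\ge\max\Psi$.*

**Proposition 3.6.** *Given $r_0\ge0$, $q\ge1$ and $\alpha>0$, there are $\zeta>0$ and a probability measure $\nu$ on $\{0,1,\dots\}$ such that $|\nu([q,\infty))-c_q(r_0)|\le\alpha$ and, for any sets $A_V$,*
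$$\mathbb P(|r_V-r_0|<\zeta,\ f\in A_V)\le o(1)+Z^{-1}\,\mathrm e^{V(\Psi(r_0)+\alpha)}\,\nu^{\otimes V}(A_V).$$

**Proof of Theorem 2.3.** By Propositions 3.5 and 3.6, each $r_0\notin\mathcal R$ has a neighbourhood that contains $r_V$ with vanishing probability. Since $r_V$ is tight, a finite covering gives $\operatorname{dist}(r_V,\mathcal R)\to0$.

Put $F_q=V^{-1}\#\{x:f_x\ge q\}$, and for $u>\alpha$ take $A_V=\{|F_q-c_q(r_0)|>u\}$. Hoeffding's inequality gives $\nu^{\otimes V}(A_V)\le2\mathrm e^{-2V(u-\alpha)^2}$. So the bound in Proposition 3.6 tends to zero if $\alpha$ is small enough. Another finite covering gives $F_q-c_q(r_V)\to0$ in probability.

Given $f$, the frozen particles at different sites are permuted independently and uniformly. The number of $q$-cycles of a uniform permutation of $f_x$ points has mean $\mathbf 1(f_x\ge q)/q$ and variance at most $2$. Together with Proposition 3.3 this gives $qN_q/V-F_q\to0$. Also $n-L=V\sum_qF_q$, and $\mathbb E\sum_{q>Q}F_q\le\epsilon_Q$. This proves (a).

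A frozen cycle at $x$ has length at most $n_x(0)$. A particle on a mobile cycle is, at time $0$, on a site from which some hop starts. Hence

$$\limsup V^{-1}\mathbb E|L-n_{>Q}|\le\epsilon_Q,\qquad \mathbb EL\le R\,\mathbb EM+\epsilon_RV .$$

By Proposition 3.1(a) and (d), it follows that $\mathbb EL/V\to0$ if and only if $\mathbb EM/V\to0$. This proves (b). Part (c) follows from (a), (b), the last display and, when $r>0$, Theorem 2.2. $\square$

**Proof of Corollary 2.4.** Uniqueness makes $p$ differentiable at $\mu$, with $\rho:=p'(\mu)=\beta^{-1}\partial_\mu\ln Z_0(r_\mu,\mu)$. By the exponential Chebyshev inequality, the particle density tends to $\rho$ with exponential tails. At this density $\mu(r_\mu)=\mu$, and

$$\Psi(r)\le\ln Z_0(r,\mu)-\beta\rho\mu-\beta r^2,$$

with equality at $r_\mu$. Thus $\mathcal R=\{r_\mu\}$. Theorem 2.3 holds along every sequence with $n/V\to\rho$, so we may average it over $n$. $\square$

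### 3.1 Proof of Proposition 3.1

Constants denoted by $C$ may change from line to line. The $n$-particle space has dimension at most $\binom{n+V-1}n\le\mathrm e^{CV}$. A static configuration with all $n_x\le k_0+1$ shows that $Z\ge\mathrm e^{-CV}$. Since $\ln Z+\beta\langle H\rangle$ is the entropy, $\langle H\rangle\le CV$. The hopping term has norm at most $(J+\tau)n$, so $\sum_x\langle U(n_x)\rangle\le CV$. This gives the first part of (a), with $\epsilon_R=C\sup_{k>R}k/U(k)$.

Let $\mathbb P_0$ be the law of $n$ independent Poisson processes of rate $J+\tau$. For events that depend only on the jump times of the particles,

$$\mathbb P\le\mathrm e^{CV}\,\mathbb P_0 . \tag{3.3}$$

To see this, drop the interaction and note that at most $\prod_xn_x(0)!$ permutations fit given paths. Summing over the type and destination of a jump gives at most $J+\tau$. Finally, $\prod_xn_x(0)!/n!$ summed over the initial positions is $\binom{n+V-1}n$. The second part of (a) follows from (3.3).

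Let $\varphi_i$ count the jumps of particle $i$ that are followed within time $2\delta$ by another of its jumps or by the time $\beta$. Then $M'\le\sum_i\varphi_i$. For each $u>0$, dominated convergence gives $\mathbb E_0\mathrm e^{u\varphi_1}\to1$ as $\delta\to0$. So (3.3) gives

$$\mathbb E\,\mathrm e^{uM'}\le\mathrm e^{(C+1)V}\quad\text{for }\delta<\delta(u), \tag{3.4}$$

and then $\mathbb EM'\le(C+1)V/u$ by Jensen's inequality. The mean number of jumps in $W$ is at most $2\delta(J+\tau)n$, and each jump affects at most two sites. Hence $\mathbb EB\le4R\delta(J+\tau)n+\epsilon_RV$. Taking $R=\lceil\delta^{-1/2}\rceil$ completes (b).

At most $n/(k_0+1)$ sites have $n_x(0)>k_0$, and $\rho<k_0+1$. So at least $2bV$ sites have $n_x(0)=k_*$, for some $b>0$. The $\mathbb P_0$-probability of more than $bV/2$ jumps in $W$ is at most $(C\delta)^{bV/2}$. With (3.3) this gives (c).

By (3.4) we can fix $\delta$ so that $\mathbb P(M'\ge\varepsilon V/2)\to0$. Each particle makes at most $1+\beta/(2\delta)$ hops that are not hasty, so $L\ge(M-M')/(1+\beta/(2\delta))$. This gives (d).

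For (e) we use a double commutator bound of the kind found in [19]. Fix an integer $R\le\kappa$ and put

$$\tilde a_x=a_x\mathbf 1(n_x\le R),\qquad A=\frac1V\sum_xa_x,\qquad\tilde A=\frac1V\sum_x\tilde a_x,\qquad G=\tilde A^*\tilde A .$$

Let $\tilde M$ count the hops whose departure site holds at most $R$ particles before the hop and whose arrival site holds at most $R$ after it. These are the hops generated by $JVG$. By the Cauchy–Schwarz inequality $\langle(A-\tilde A)^*(A-\tilde A)\rangle\le\epsilon_R$, so

$$0\le\mathbb E(M-\tilde M)=\beta JV\langle A^*A-G\rangle\le CV\sqrt{\epsilon_R}.$$

If $\kappa<\infty$ we take $R=\kappa$, and then $\tilde M=M$. It therefore suffices to prove (e) for $\tilde M$ with $R$ fixed.

Put $\chi=\mathbf 1_T-|T|/\beta$ and $\Phi(s)=Z^{-1}\operatorname{trace}[\mathrm e^{-(\beta-s)H}G\,\mathrm e^{-sH}G]$. Then

$$\mathbb E\big(\tilde M(T)-|T|\tilde M/\beta\big)^2\le\mathbb EM+J^2V^2\int_0^\beta\!\!\int_0^\beta\chi(s)\chi(s')\,\Phi(|s-s'|)\,ds\,ds'. \tag{3.5}$$

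The function $\Phi$ is convex and $\Phi(0)=\Phi(\beta)$. Therefore

$$0\le\Phi(0)-\Phi(s)\le-\beta\Phi'(0)=\tfrac\beta2\,\big\langle[G,[H,G]]\big\rangle .$$

Expand both copies of $G=V^{-2}\sum_{x,y}\tilde a_x^*\tilde a_y$. A term $a_v^*a_w$ of $H$ gives only $O(V^2)$ non-zero double commutators, because operators at different sites commute. Each has expectation at most $C_R(1+\langle n_v+n_w\rangle)$ in modulus. A term $U(n_v)$ gives $O(V^2)$ double commutators of norm at most $C_R$. The row sums of the hopping matrix are bounded, so the total is $O(V^{-4}\cdot V^2\cdot V)=O(1/V)$. Since $\int\chi=0$, the right side of (3.5) is $O(V)$. $\square$

### 3.2 Proof of Proposition 3.2

Fix $k$. For $i\in\mathcal S_k$ let $z_i=\omega_i(\beta)$. Let $s_i$ be the time at which $i$ arrives there and $s_i'$ the time at which $\pi(i)$ leaves. The sites $z_i$ are distinct. None of them is the origin of one of these arrivals or the destination of one of these departures.

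Given a permutation $\psi$ of $\mathcal S_k$, *rewire* the configuration as follows. Replace $\pi$ by $\pi\psi$, and let particle $\pi(\psi(i))$ start at $z_i$ instead of $z_{\psi(i)}$. Its first hop keeps its time and destination, and nothing else changes.

Only the occupation numbers of the sites $z_i$ during the window are affected. Their contribution to the time integral of the interaction becomes

$$2\delta\,|\mathcal S_k|\,U(k)+\big(U(k+1)-U(k)\big)\sum_{i\in\mathcal S_k}\big(\beta-s_i+s'_{\psi(i)}\big),$$

which does not depend on $\psi$. The weight of a hop does not depend on its origin. So rewiring preserves $\mathbb P$. It also preserves the numbers $n_x(0)$ and the set $\mathcal S_k$, since at every other site the same particles arrive and leave at the same times. It is thus a free action of the symmetric group of $\mathcal S_k$. Conditionally on its orbit, the configuration is uniform in that orbit.

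The *arc* of $i\in\mathcal S_k$ is the set of $j$ for which $i$ is the first $k$-relay in $j,\pi(j),\pi^2(j),\dots$. Let $d_i$ be its size. Rewiring fixes the arcs and the cycles that miss $\mathcal S_k$. It composes the first-return map of $\pi$ on $\mathcal S_k$ with $\psi$, so this map is uniform given the orbit. A uniform permutation has on average at most $Q$ points on cycles of length at most $Q$. This proves (a).

Now take $k=k_*$, which is invariant, and let $\mathcal G$ be the $\sigma$-field of invariant events. The quantities $M,L,L_{\mathcal S},D_Q$ are invariant. We use Kingman's paintbox representation [20]. Draw $(p_m)$ from PD(1), and give the points of a finite set independent colours, choosing colour $m$ with probability $p_m$. The colour classes are then distributed as the cycle partition of a uniform permutation.

Apply this to $\mathcal S$, conditionally on $\mathcal G$. The cycles that meet $\mathcal S$ have lengths $\Lambda_m=\sum_id_i\mathbf 1(i\text{ has colour }m)$, and

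$$\mathbb E\Big[\sum_m(\Lambda_m-L_{\mathcal S}\,p_m)^2\ \Big|\ \mathcal G,(p_m)\Big]=\sum_id_i^2\sum_mp_m(1-p_m)\le L\max_id_i .$$

Every arc, and every cycle that misses $\mathcal S$, has size at most $\Delta$. Arranging the $\Lambda_m$ in decreasing order does not increase their supremum distance from $(L_{\mathcal S}\,p_m)$. Adding the remaining cycles changes each entry of the ordered list by at most $\Delta$. This proves (3.1). $\square$

### 3.3 Proof of Proposition 3.3

Put $\gamma=\mathrm e^{-\beta U(k_0+1)}$ and fix $k\le k_0$. Suppose that particle $j$ makes a hop $v\to w$ in $I$ that is not hasty. Then $j$ stays at $w$ until time $\beta$, and $\pi(j)$ stays there beyond time $\delta$.

Choose a quiet site $z$ with $n_z(0)=k$ and a time $s'\in(0,\delta)$. Define $\omega'$ by two changes:

- the hop of $j$ lands at $z$ instead of $w$;
- particle $\pi(j)$ starts at $z$ and hops to $w$ at time $s'$.

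The permutation is unchanged, and $j$ is a $k$-relay of $\omega'$. The occupation number rises only at $z$, from $k$ to $k+1$. So the weight is multiplied by at least $\gamma(J/V)\,ds'$. The map $(\omega,j,z,s')\mapsto(\omega',j)$ is injective. It has unit Jacobian, because it keeps the old jump times and adds $s'$.

Let $X_Q$ count the hops in $I$ that are not hasty and lie on cycles of length at most $Q$. Integrating and using Proposition 3.2(a), we get

$$\frac{\gamma J\delta}V\,\mathbb E[Y_kX_Q]\le Q .$$

Sum over $k\le k_0$. Since $X_Q\le n$, Proposition 3.1(c) gives $\mathbb EX_Q=o(V)$ for small $\delta$. Each mobile cycle contains a hop, so rotation invariance gives

$$\mathbb EL_{\le Q}\le Q\big(\mathbb EM'+(2\beta/\delta)\,\mathbb EX_Q\big)\le Q\,\eta(\delta)V+o(V).$$

The left side does not depend on $\delta$. Let $\delta\to0$. $\square$

### 3.4 Proof of Proposition 3.4

Let $X$ be the number of hops in $I$ that are not hasty. They are made by distinct particles. Put $b'=\varepsilon\delta/(8\beta)$. On $\{M\ge\varepsilon V\}$ we have $|I|M/\beta\ge4b'V$. Proposition 3.1(b), (e) and rotation invariance give

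$$\mathbb P(M\ge\varepsilon V,\ X<b'V)\le o(1)+\mathbb P(M'(I)>2b'V)\le o(1)+2\eta(\delta)/\varepsilon . \tag{3.6}$$

We now turn a calm particle into a relay. This takes two new hops, at a cost of order $V^{-2}$. The cost is recovered from the choice of a quiet site and of an existing hop.

Fix $k\le k_0$ and $i_0\in D_Q^k$, and put $P=\{i_0,\pi(i_0),\dots,\pi^{Q-1}(i_0)\}$. Choose:

- a calm particle $i\in P$, and write $x=\omega_i(\beta)$;
- a hop $v\to w$ that is not hasty, made at a time $s_0\in I$ by a particle $j\notin P$;
- a quiet site $z\ne x$ with $n_z(0)=k$;
- times $s\in(\beta-\delta,\beta-\delta/2)$ and $s'\in(0,\delta)$.

The sites $x$ and $z$ are quiet, so they differ from $v$ and $w$. Define $\omega'$ by the following changes:

1. Particle $i$ hops from $x$ to $z$ at time $s$ and stays there.
2. The hop of $j$ at time $s_0$ lands at $x$ instead of $w$, and $j$ stays there.
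3. Particle $\pi(j)$ starts at $z$ and hops to $w$ at time $s'$.
4. The new permutation has $\pi'(i)=\pi(j)$ and $\pi'(j)=\pi(i)$, and agrees with $\pi$ elsewhere.

The endpoints of the paths match under $\pi'$. Since $s<s_0$, particle $i$ leaves $x$ before $j$ arrives. So the occupation number again rises only at $z$, and the weight is multiplied by at least $\gamma(J/V)^2\,ds\,ds'$.

Particle $i$ is a $k$-relay of $\omega'$, and no other relay is created. Indeed $x$ and $v$ have a departure in $(\beta-\delta,\beta)$ and $w$ has an arrival in $(0,\delta)$, so they carry no relay. At the remaining sites other than $z$ nothing has changed.

The pair $(\omega',i_0)$ determines $\omega$ and all the choices. Because $j\notin P$, the particle $i$ is the first $k$-relay in $i_0,\pi'(i_0),\dots$. The two hops at its site give $z,x,w,s$ and $s'$. Finally, $j$ is the only particle that arrives at $x$ during $W$.

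There are at least $X-Q$ choices of $j$ and $Y_k-1$ choices of $z$. Each power of $\pi$ is injective, so there are at least $Q(|D_Q^k|-B)$ choices of $(i_0,i)$. The pairs $(\omega',i_0)$ have total mass $n$. Therefore

$$\frac{\gamma J^2\delta^2Q}{2V^2}\ \mathbb E\big[(X-Q)_+\,(Y_k-1)_+\,(|D_Q^k|-B)_+\big]\le n .$$

Summing over $k\le k_0$ gives, for large $V$,

$$\mathbb E\big[|D_Q|;\ X\ge b'V,\ Y_{k_*}\ge bV\big]\le\mathbb EB+C_{\delta,\varepsilon}V/Q .$$

On the rest of $\{M\ge\varepsilon V\}$ use $|D_Q|\le n$, together with (3.6) and Proposition 3.1(c). $\square$

### 3.5 Proof of Proposition 3.5

Fix $r\ge0$ and a small $\alpha>0$. Let $H'$ be the Hamiltonian of the first $V'=\lfloor(1-\alpha)V\rfloor$ sites, with the same coupling $J/V$. Its $m$-particle partition function satisfies $Z'_m\le2^{V+m}\mathrm e^{\beta Jm}$.

Fix $0<c<\min(\rho,k_0+1-\rho)$. If $|m-\rho V'|\le c\alpha V$ and $V$ is large, the other $n-m$ particles fit on the remaining sites with at most $k_0+1$ on each. Keeping only the configurations in which they stay there, we get

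$$Z\ge\mathrm e^{-C\alpha V}Z'_m . \tag{3.7}$$

Let $\langle\cdot\rangle_r$ be the single-site Gibbs state belonging to $Z_0(r,\mu(r))$, and let $s_r$ be its entropy. It has density $\rho$, and

$$s_r-\beta\langle U\rangle_r+\beta J\langle a\rangle_r^2=\Psi(r)+\beta J(\langle a\rangle_r-r)^2\ge\Psi(r).$$

Apply the Gibbs variational principle to $\beta H'+u|N-\rho V'|$, where $N$ is the number operator and $u$ is a large constant. Use the product of $V'$ copies of $\langle\cdot\rangle_r$ as trial state. In this state $|N-\rho V'|$ has mean $O(\sqrt V)$, so

$$\ln\sum_mZ'_m\,\mathrm e^{-u|m-\rho V'|}\ge V(\Psi(r)-C\alpha)-o(V).$$

For $u$ large enough, the terms with $|m-\rho V'|>c\alpha V$ are negligible compared with this lower bound. The other $O(V)$ terms satisfy (3.7). Let $V\to\infty$ and then $\alpha\to0$. $\square$

### 3.6 Proof of Proposition 3.6

We dominate $\mathbb P$ by a product measure over the sites. Divide $[0,\beta]$ into $K$ intervals of length $\theta=\beta/K$. We shall choose $r>0$ close to $r_0$, then $\zeta$ small, then $K$ large. Put

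$$\mu=\mu(r),\qquad u=\theta Jr,\qquad\bar m=\theta Jr^2V.$$

Call an integer $m$ *admissible* if $|\sqrt{m/(\theta JV)}-r_0|<2\zeta$. By Proposition 3.1(e), outside an event of probability $o(1)$, the condition $|r_V-r_0|<\zeta$ makes the number of hops in every interval admissible.

For admissible $m$, Stirling's formula gives $\ln(m!\,\mathrm e^{\bar m}/\bar m^m)=\theta JV\,\phi(m/(\theta JV))+O(\ln V)$, where $\phi(y)=y\ln(y/r^2)-y+r^2$. Now $\phi(r_0^2)\to0$ as $r\to r_0$, also when $r_0=0$. So we can choose $r$ and $\zeta$, independently of $K$, such that for large $V$

$$m!\le\Gamma\,\bar m^m\mathrm e^{-\bar m}\quad\text{for all admissible }m,\qquad\Gamma=\mathrm e^{\alpha V/(2K)}. \tag{3.8}$$

The *skeleton* of a configuration consists of $\pi$, the positions at the times $j\theta$, and the set of particles that hop in each interval. It determines $f$. Let $h_j(x)$ be the number of particles that stay at $x$ without hopping during the $j$th interval. Since $U$ is non-decreasing, the interaction factor of that interval is at most $\prod_x\mathrm e^{-\theta U(h_j(x))}$.

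Suppose that $k$ given particles hop in an interval, with given endpoints and $m$ hops in all. The total jump weight of their paths is

$$\frac{(\theta J)^m}{V^k}\sum_{\substack{l_1+\dots+l_k=m\\ l_i\ge1}}\prod_i\frac1{l_i!}\ \le\ \frac{(\theta J)^m}{V^k}\,\frac{k^{m-k}}{(m-k)!}\ \le\ \frac{(\theta J)^m}{V^k}\,\frac{m!}{k!\,(m-k)!}.$$

By (3.8) and the identity $\theta J\bar m/V=u^2$, the sum over admissible $m$ is at most

$$\Gamma\,\mathrm e^{-\bar m(1-\theta J)}\,\frac{u^{2k}}{k!}. \tag{3.9}$$

We now count skeletons. The *history* of a site is $\xi=(n_j,h_j)_{j=1}^K$, where $n_j$ is its occupation at time $j\theta$, $n_0=n_K$ and $h_j\le\min(n_{j-1},n_j)$. Fix the histories of all sites. In the $j$th interval the $k$ hopping particles can be chosen in $\prod_x\binom{n_{j-1}(x)}{h_j(x)}$ ways. Their destinations can be chosen in $k!/\prod_x(n_j(x)-h_j(x))!$ ways, and this $k!$ cancels the one in (3.9). The initial positions and $\pi$ together contribute $n!$, which cancels the factor $1/n!$ in the weight.

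Requiring $f_x\ge q_x$ for all $x$ replaces $n_j(x),h_j(x)$ in this count by $n_j(x)-q_x,\ h_j(x)-q_x$. To see this, note that a given mobile part on $L$ labels extends to

$$\frac{n!}{L!\prod_xf_x!}\,\prod_xf_x!=\frac{n!}{L!}$$

skeletons with prescribed $f$. After division by $n!$ this does not depend on $f$. So removing $q_x$ frozen particles at each $x$ preserves the normalised count.

Define

$$w_q(\xi)=\prod_{j=1}^K\binom{n_{j-1}-q}{h_j-q}\frac{u^{\,n_{j-1}+n_j-2h_j}}{(n_j-h_j)!}\ \mathrm e^{\theta(\mu n_j-U(h_j))},$$

with $w_q(\xi)=0$ if some $h_j<q$. Our upper bounds, summed over the skeletons with histories $(\xi_x)$ and with $f_x\ge q_x$ for all $x$, equal

$$\Gamma^K\,\mathrm e^{-K\bar m(1-\theta J)-\beta\mu n}\prod_xw_{q_x}(\xi_x).$$

By inclusion–exclusion, imposing $f_x=q_x$ instead replaces each $w_{q_x}$ by $w_{q_x}-w_{q_x+1}$. This difference is non-negative, because $w_q$ is non-increasing in $q$. We may therefore sum over all histories, ignoring conservation of the particle number.

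Put $y_q=\sum_\xi w_q(\xi)$, and define $\nu$ by $\nu([q,\infty))=y_q/y_0$. We have shown that

$$\mathbb P(|r_V-r_0|<\zeta,\ f\in A_V)\le o(1)+Z^{-1}\,\mathrm e^{\alpha V/2-\beta Jr^2V(1-\theta J)-\beta\mu n}\,y_0^V\,\nu^{\otimes V}(A_V).$$

By Proposition A.1, $y_q$ is finite and tends to $Z_q(r,\mu)$ as $K\to\infty$. Taking $r$ close enough to $r_0$ and $K$ large completes the proof. $\square$

## 4 Hard Cores and the Critical Line

We prove Theorem 2.5. Here $t=0$, $J=1$, $\kappa=1$ and $k_0=0$.

**The densities.** With $E=\sqrt{r^2+\mu^2/4}$ we have $Z_0=2\mathrm e^{\beta\mu/2}\cosh\beta E$ and $Z_1=\mathrm e^{\beta\mu}$. The equation for $\mu(r)$ is $2\rho-1=(\mu/2E)\tanh\beta E$. For $r>0$ it follows that

$$r^2=E^2\Big(1-\frac{(2\rho-1)^2}{\tanh^2\beta E}\Big),\qquad\Psi'(r)=\beta r\Big(\frac{\tanh\beta E}E-2\Big).$$

So $E$ increases with $r$, the ratio $\Psi'(r)/r$ is strictly decreasing, and the maximiser is unique.

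A positive maximiser requires $\tanh\beta E=2E$, that is, $E=1/2-\rho_\beta$. It then has $\mu=2\rho-1$ and $r^2=(\rho-\rho_\beta)(1-\rho-\rho_\beta)$. It therefore exists exactly when $\beta>g(\rho)$, and in that case $c_1(r)=\rho_\beta\mathrm e^{\beta(\rho-\rho_\beta)}$. Theorem 2.3 now gives Theorem 2.1, and also Theorem 2.5 for $\beta>g(\rho)$.

From now on $\beta=g(\rho)$, so $M/V\to0$ in probability. A particle that does not hop is a fixed point of $\pi$. Hence $L$ is the number of particles that hop, and $L\le M$.

**Divergence of $L$.** Let $\operatorname{tr}$ be the normalised trace on the hard-core $n$-particle space. Then

$$\mathbb P(M=m)=\frac{\binom Vn}{Z}\,\frac{\beta^m}{m!}\,V^{-m}\sum_{x,y}\operatorname{tr}\big(a^*_{x_1}a_{y_1}\cdots a^*_{x_m}a_{y_m}\big).$$

A term vanishes unless $y$ is a rearrangement of $x$. For fixed $m$, only $O(V^{m-1})$ of the remaining terms have a repeated $x_j$. If the $x_j$ are distinct and $y_j=x_{\psi(j)}$, the trace tends to $\rho^{m-d(\psi)}(1-\rho)^{d(\psi)}$, where $d(\psi)=\#\{j:\psi(j)>j\}$. The generating function of the Eulerian polynomials gives, for small $z$,

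$$\sum_{m\ge0}\frac{z^m}{m!}\sum_{\psi\in S_m}\rho^{m-d(\psi)}(1-\rho)^{d(\psi)}=\frac{1-2\rho}{1-\rho-\rho\,\mathrm e^{z(1-2\rho)}}.$$

For $\rho=1/2$ the right side is read as $1/(1-z/2)$. It has a pole at $z=g(\rho)$, so the series diverges there. By Fatou's lemma $Z/\binom Vn\to\infty$. Hence $\mathbb P(M=m)\to0$ for every $m$.

Next, drop the exclusion after time $0$ and use $Z\ge\binom Vn$. For $1\le l\le m$,

$$\mathbb P(L=l,\ M=m)\le\binom nl\frac{l!}{V^l}\,\frac{(\beta l)^m}{m!}\le\Big(\frac{\mathrm e\beta l}m\Big)^m .$$

Thus $\mathbb P(M\ge m_0,\ M>2\mathrm e\beta L)\le\sum_{m\ge m_0}m2^{-m}$. Since $M\to\infty$, we have $M\le2\mathrm e\beta L$ with probability tending to one. In particular $L\to\infty$.

**The Poisson–Dirichlet law.** By exclusion, particle $i$ is calm unless $i$ hops in $(\beta-\delta,\beta)$ or $\pi(i)$ hops in $(0,\delta)$. So $B\le M(W)$. Rotation invariance gives $\mathbb E[M(W)\mid M]=2\delta M/\beta$. Hence $B/L\to0$ in probability when $V\to\infty$ and then $\delta\to0$.

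Let $Y$ be the number of sites that are never occupied. Then $Y\ge V-n-M\ge(1-\rho)V/2$ with probability tending to one. Take a calm particle $i$ on a mobile cycle, two distinct sites $z,y$ that are never occupied, and times $s\in(\beta-\delta,\beta)$ and $s'\in(0,\delta)$. Make two changes:

- particle $i$ hops to $z$ at time $s$;
- particle $\pi(i)$ starts at $z$, hops to $y$ at time $s'$, and makes its former first hop from $y$.

This respects the hard core and multiplies the weight by $V^{-2}ds\,ds'$. It preserves $\pi$ and $L$, and makes $i$ the only new relay. The new configuration and $i$ determine the old configuration and all the choices.

As in Section 3.3, Proposition 3.2(a) gives

$$\frac{\delta^2}{V^2}\,\mathbb E\big[Y(Y-1)\,(L_{\le Q}-B)_+\big]\le Q .$$

As in Section 3.4, we can instead mark a particle $i_0\in D_Q$ and choose $i$ among $i_0,\dots,\pi^{Q-1}(i_0)$. Then $i$ is recovered as the first relay reached from $i_0$. The marked particle is one of the $L$ particles on mobile cycles. Weighting both sides by $1/L$ therefore gives

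$$\frac{\delta^2Q}{V^2}\,\mathbb E\Big[Y(Y-1)\,\frac{(|D_Q|-B)_+}L;\ L>0\Big]\le1 .$$

It follows that $(Q+L_{\le Q}+|D_Q|)/L\to0$ in probability when $V\to\infty$, then $Q\to\infty$, then $\delta\to0$. By (3.1) and (3.2), $\sup_m|\ell_m/L-p_m|\to0$ in the same sense. This proves Theorem 2.5. $\square$

## A Appendix: Convergence of the Single-Site Sums

**Proposition A.1.** *The sums $y_q$ of Section 3.6 are finite, and $y_q\to Z_q(r,\mu)$ as $K\to\infty$.*

**Proof.** Use the untruncated operator $a$, with the convention $\mathrm e^{-\infty}=0$. Since $\langle m|\mathrm e^{ua^*}|h\rangle=u^{m-h}\sqrt{m!/h!}\,/(m-h)!$, we have

$$y_q=\sum_{m\ge0}\big\langle m\big|\big(\mathrm e^{\theta\mu(\hat n+q)}\,\mathrm e^{ua^*}\,\mathrm e^{-\theta U(\hat n+q)}\,\mathrm e^{ua}\big)^K\big|m\big\rangle ,$$

understood as a sum of products of non-negative matrix elements.

Fix $m$ and collect the terms with $p$ creation and $p$ annihilation operators. Give each operator a time in $[0,\beta]$, and place it in the factor whose interval contains that time. Since $Ku=\beta Jr$, these terms sum to $(\beta Jr)^{2p}/p!^2$ times the average of a function on $[0,\beta]^{2p}$.

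At distinct interior times this function converges to the corresponding integrand of the Dyson series for $Z_q(r,\mu)$. When $\kappa<\infty$, an excursion above $\kappa$ eventually covers a whole interval and so has weight zero. For every $K$ the function is at most

$$(m+p)^p\,\mathrm e^{\beta|\mu|(m+p+q)}\,\mathrm e^{-\beta U((m-p)_+)} .$$

Now $(m+p)^p\le p!\,\mathrm e^{m+p}$ and $U$ is superlinear. So the sum over $m$ of the resulting bounds is at most $C^{p+1}/p!$. Dominated convergence completes the proof. $\square$
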